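\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
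\newcommand{\cR}{\mathcal{R}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\dfn}{\textbf}

\title{Classifying spaces for Lie groups which need not be $1$-truncated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rezk proved that $\Hom(G,H)\to\Map_*(BG,BH)$ is a weak equivalence for compact Lie groups $G$ and $H$ when the identity component of $H$ is a torus. We remove the hypothesis on $H$, and list all homomorphisms $\phi$ for which $BC_H(\phi)$ maps by a weak equivalence to a component of $\Map(BG,BH)$. We deduce a necessary and sufficient condition for Rezk's conclusion, which is purely group theoretic unless $G$ is a finite perfect group. We also find all pairs for which $B_GH\to\Map(EG,B_GH)$ is an equivariant weak equivalence, and extend Rezk's theorem to compact Hausdorff $G$ and non-compact Lie groups $H$.
\end{abstract}

\maketitle

\section{Introduction}

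Let $H$ be a compact Lie group, let $S=[H_0,H_0]$ be the semisimple part of its identity component, and let $\s$ be the Lie algebra of $S$. By the \dfn{factors} of $H$ we mean the simple ideals $\s_i$ ($i\in I$) of $\s$. Thus $H$ is \dfn{1-truncated}, i.e., $\pi_nH=0$ for $n\geq2$, exactly when it has no factors. Rezk \cite[Thm.~1.1]{Rez} proved that for such $H$ and any compact Lie group $G$, the map
\[
B\colon \Hom(G,H)\to\Map_*(BG,BH)
\]
is a weak equivalence. The aim of this paper is to find out how much of this is true with no hypothesis on $H$.

The answer involves two kinds of groups of automorphisms of a compact simple Lie algebra. A \dfn{pinning} consists of a Cartan subalgebra, a basis of the roots, and a unit vector in each simple root space of the complexification. The automorphisms preserving a pinning are the usual diagram automorphisms. Next, for $n\geq1$ let $N\subset\Aut(\mf{su}(2n+1))$ be generated by
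\[
u(z)=\Ad\diag(1,\dots,1,z)\quad(|z|=1),\qquad \tau(X)=J\bar XJ^{-1},
\]
where $J=\diag(J_n,1)$ and $J_n$ is the standard symplectic $2n\times2n$ matrix. We have $\tau u(z)\tau^{-1}=u(\bar z)$ and $\tau^2=u(-1)$. We call a closed group of automorphisms \dfn{special} if it preserves a pinning, or is conjugate to a subgroup of $N$ which contains an outer automorphism. The non-trivial special groups are as follows.
\[
\begin{array}{c|cccccc}
\text{algebra}&\mf{su}(2n),\ n\geq2&\mf{su}(2n+1)&\mf{so}(2n),\ n\geq4&\mf e_6&\mf{so}(8)&\mf{su}(2n+1)\\ \hline
\text{group}&\Z/2&\Z/2&\Z/2&\Z/2&\Z/3,\ \Sigma_3&\text{in }N\\
\text{fixed algebra}&\mf{sp}(n)&\mf{so}(2n+1)&\mf{so}(2n-1)&\mf f_4&\mf g_2&\mf{sp}(n)
\end{array}
\]

A homomorphism $\phi\colon G\to H$ makes $G$ act on $S$ by conjugation. Write $G_i$ for the stabilizer of the factor $\s_i$. We say that $\phi$ is \dfn{admissible} if
\begin{enumerate}
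\item[(A1)] the image of $G_i$ in $\Aut(\s_i)$ is special for every $i$, and
\item[(A2)] $H^k(BG;\pi_m(S)\otimes\Q)=0$ whenever $0<k<m$.
\end{enumerate}
Condition (A2) is automatic for finite $G$, and is made explicit for other $G$ in \eqref{lem:A2}. If $H$ is 1-truncated, both conditions are empty.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be any compact Lie groups. For $\phi\in\Hom(G,H)$ with centralizer $C_H(\phi)$, the natural map
\[
BC_H(\phi)\to\Map(BG,BH)_{B\phi}
\]
to the component of $B\phi$ is a weak equivalence if and only if $\phi$ is admissible. Moreover, $B$ restricts to a weak equivalence from the space of admissible homomorphisms to a union of components of $\Map_*(BG,BH)$.
\end{thm}

\begin{cor}\label{cor:global}
The map $B$ is a weak equivalence if and only if every homomorphism $G\to H$ is admissible and every map $BG\to BH$ is homotopic to one induced by a homomorphism.
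\end{cor}

These are integral statements. For instance, $B(F_4\times\Z/2)$ is a component of $\Map(B\Z/2,B(E_6\rtimes\Z/2))$, and $B(Sp(n)\times\Z/4)$ is a component of $\Map(B\Z/4,B(SU(2n+1)\rtimes\Z/4))$.

Our second theorem replaces the conditions of \eqref{cor:global} by group theory. A group is \dfn{$p$-toral} if it is an extension of a finite $p$-group by a torus. Let $\cP(G)$ be the set of closed subgroups of $G$ which are $p$-toral for some prime $p$. A \dfn{local homomorphism} from $G$ to $H$ is a homomorphism $\psi\colon G\to H/S$, together with homomorphisms $\rho_P\colon P\to H$ lifting $\psi|P$ for all $P\in\cP(G)$, subject to the following: if $gPg^{-1}\subseteq Q$, then $\rho_Qc_g=c_h\rho_P$ for some $h\in H$ lying over $\psi(g)$. Here $c$ denotes conjugation. Since $H/S$ permutes the factors, the stabilizers $G_i$ are still defined. Consider the condition
\begin{enumerate}
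\item[(L)] For every local homomorphism and every $i$, the group $\rho_P(P)$ centralizes $\s_i$ for all $P\in\cP(G_i)$. If $\dim G>0$, then in addition $\s_i\cong\mf{su}(2)$ and $G_i$ has finite center.
\end{enumerate}

\begin{thm}\label{thm:local}
If $G$ and $H$ are compact Lie groups satisfying \textup{(L)}, then $B$ is a weak equivalence. The converse is true if $G$ is not a finite perfect group. It is also true if all factors of $H$ have rank one.
\end{thm}

\begin{exam}
Condition (L) holds for $G=O(n)$ and $H=SU(2)$. Indeed, the only involution of $SU(2)$ is central. An element of $O(n)$ of $2$-power order lies in a finite $2$-group generated by involutions, and an element of odd order lies in a conjugate of $O(2)^{\lfloor n/2\rfloor}$, which is $2$-toral and generated by involutions. So $\Map_*(BO(n),BSU(2))$ is weakly equivalent to two points.

On the other hand, all homomorphisms $\Sigma_3\to SU(2)$ are central, hence admissible, but there is a local homomorphism which embeds $\Z/3$. So here $B$ misses a component.
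\end{exam}

\begin{rem}
For $G$ finite and perfect and $H$ with a factor of rank at least two, \eqref{cor:global} is still an exact criterion, but we have not reduced its second condition to group theory. The difficulty is to decide which local homomorphisms come from maps. For $H=U(n)$ this is the realization problem for fusion-invariant representations, on which see \cite{Jac} and \cite{CCM} for partial results.
\end{rem}

For the classifying space $B_GH$ of $G$-equivariant principal $H$-bundles, there is no such exception.

\begin{thm}\label{thm:equivariant}
Let $G$ and $H$ be compact Lie groups with $G$ non-trivial. The map
\[
\pi^*\colon B_GH\to\Map(EG,B_GH)
\]
is a $G$-equivariant weak equivalence if and only if either
\begin{enumerate}
\item $H$ is 1-truncated, or
\item $G$ is an elementary abelian $2$-group, and each involution of $H$ centralizes every factor which it normalizes.
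\end{enumerate}
\end{thm}

The sufficiency of (1) is \cite[Thm.~1.4]{Rez}. In case (2) we necessarily have $S\cong SU(2)^n$; an example is $H=SU(2)\wr\Sigma_n$. Lastly, we can enlarge the class of groups on both sides.

\begin{thm}\label{thm:general}
Let $H$ be a Lie group, not necessarily compact.
\begin{enumerate}
\item Let $G$ be a compact Lie group. Then $B$ is a weak equivalence for $(G,H)$ if and only if it is one for $(G,K)$ whenever $K$ is a maximal compact subgroup of an open subgroup of $H$ having finitely many components.
\item If $H$ is 1-truncated, then $B$ is a weak equivalence for every compact Hausdorff group $G$. If $H$ is not 1-truncated, then $B$ fails to be one for $G=\Z/3$.
\end{enumerate}
\end{thm}

\begin{rem}
Rezk's theorem, which we use and do not reprove, extends the abelian case due to Lashof, May and Segal \cite{LMS}; see also \cite{May}. Sati and Schreiber \cite{SS} treat structure groups with truncated homotopy type, possibly infinite dimensional or acted on by $G$, for discrete $G$ acting with suitable singularities. Among compact Lie structure groups these are again the 1-truncated ones.

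For general $H$ and $p$-toral $G$, Dwyer and Zabrodsky \cite{DZ} and Notbohm \cite{Not} showed that the map in \eqref{thm:main} is a mod $p$ homology equivalence. The case of trivial $\phi$ in \eqref{thm:main} can be read off from Friedlander--Mislin \cite{FM} and Zabrodsky \cite{Zab}. At primes not dividing the order of a diagram automorphism, its fixed group was studied by Harris \cite{Har1,Har2}, whose method we adapt in \eqref{lem:harris}; compare \cite{BM}. The obstruction theory used for \eqref{thm:local} is that of Jackowski, McClure and Oliver \cite{JMO}, and local homomorphisms are modelled on the compatible families of representations in \cite{JO}.
\end{rem}

\subsection{Organization of the paper}
In \S\ref{sec:special} we characterize special groups by the dimension of their fixed algebras, and in \S\ref{sec:ptoral} we collect what we need about $p$-toral subgroups. In \S\ref{sec:reduction} we use Rezk's theorem to replace $H$ by $\Aut(\s)$. The ``only if'' part of \eqref{thm:main} is proved in \S\ref{sec:nec}. The point is that countability of the homotopy groups of a mapping space determines their ranks, and hence the dimension of $C_H(\phi)$. The ``if'' part is proved in \S\ref{sec:suff}, one prime at a time. The remaining theorems occupy \S\S\ref{sec:local}--\ref{sec:general}.

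\subsection{Conventions}
Until \S\ref{sec:general} all groups are compact Lie groups. We write $X^{hG}$ for homotopy fixed points and $X\pc$ for $p$-completion \cite{BK}. Cohomology has local coefficients. For a finite dimensional rational representation $V$ of $\pi_0G$, the group $H^k(BG;V)$ vanishes for odd $k$, and
\begin{equation}\label{eq:cw}
H^{2j}(BG;V)\otimes\R\cong(\Sym^j\mf g^*\otimes V)^G.
\end{equation}
For any compact Lie group $K$, the groups $\pi_mK$ are finite for even $m$, and
\begin{equation}\label{eq:hopf}
\dim K=\sum_{m\geq1}m\dim(\pi_mK\otimes\Q).
\end{equation}

\section{Special groups of automorphisms}\label{sec:special}

In the next three items $\s$ is simple, and $S=\Aut(\s)_0$ is the adjoint group.

\subsection{Rational homotopy of the fixed group}\label{ss:rational}
We use the following classical fact (see \cite{Har1,Har2}). If $\Gamma\subseteq\Aut(\s)$ is special and $K=(S^\Gamma)_0$, then
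\[
\pi_*K\otimes\Q\xrightarrow{\ \cong\ }(\pi_*S\otimes\Q)^\Gamma.
\]
Indeed, each inclusion in the table is injective on rational homotopy; for the last column use $Sp(n)\subset SU(2n)\subset SU(2n+1)$. It remains to compare the degrees $d$ of the basic invariant polynomials, which correspond to classes in $\pi_{2d-1}$. An outer automorphism acts by $(-1)^d$ in types $A$ and $E_6$. An outer involution in type $D$ changes the sign of the Pfaffian only. Triality fixes the invariants of degrees $2$ and $6$, and has no fixed vector in the two-dimensional space of degree $4$. The same statement holds for $Sp(n)\subset U(2n)$ and the automorphism $g\mapsto J_n\bar gJ_n^{-1}$.

For a closed subgroup $\Gamma\subseteq\Aut(\s)$, put
\[
d(\Gamma)=\sum_m m\dim(\pi_mS\otimes\Q)^\Gamma.
\]
This depends only on the image $D$ of $\Gamma$ in $\Out(\s)$. If $D\neq1$, let $\ell$ be the largest prime dividing $|D|$, and call $\theta\in\Gamma$ \dfn{principal} if its image in $D$ has order $\ell$.

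\begin{prop}\label{prop:dimension}
We have $\dim\s^\Gamma\leq d(\Gamma)$, with equality if and only if $\Gamma$ is special.
\end{prop}
\begin{proof}
Equality holds for special groups by \eqref{ss:rational} and \eqref{eq:hopf}. If $D=1$, then $d(\Gamma)=\dim\s$ and the claim is clear. Otherwise choose a principal $\theta$.

We recall some standard structure theory \cite{Sie}, \cite[Ch.~8]{Kac}. We can write $\theta=\Ad(t)\theta_0$, where $\theta_0$ preserves a pinning with Cartan subalgebra $\mf t$, and $t\in\exp\mf t'$ for $\mf t'=\mf t^{\theta_0}$. The subspace $\mf t'$ contains a regular dominant element. Two roots have the same restriction to $\mf t'$ exactly when they lie in one $\theta_0$-orbit. The set $\Phi'$ of restricted roots is the root system of $\s^{\theta_0}$, except in type $A_{2n}$. In that case
\[
\Phi'=\{\pm e_i\pm e_j,\ \pm e_i,\ \pm2e_i\}
\]
has type $BC_n$, and $\s^{\theta_0}$ has type $B_n$.

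Since $\theta$ permutes the root spaces of an orbit cyclically, it fixes at most a line in their sum, and such a line projects non-trivially to each of them. So $\mf t'$ is a Cartan subalgebra of $\s^\theta$, and the roots of $\s^\theta$ form a reduced subsystem $\Psi\subseteq\Phi'$. Hence
\begin{equation}\label{eq:chain}
\dim\s^\Gamma\leq\dim\s^\theta\leq\dim\s^{\theta_0}=d(\Gamma),
\end{equation}
the last equality by \eqref{ss:rational}.

Suppose that equality holds throughout. Then $\Gamma$ lies in the group $Z$ of automorphisms fixing $\s^\theta$ pointwise. Outside type $A_{2n}$ we have $\Psi=\Phi'$. In type $A_{2n}$, the system $\Psi$ contains all $\pm e_i\pm e_j$ and one of $e_i,2e_i$ for each $i$. Being stable under its reflections, it is $B_n$ or $C_n$.

Except in the $C_n$ case, $\Psi$ contains the restriction of every simple root. So we can choose unit vectors $v_\alpha$ in the simple root spaces whose sum over each orbit is fixed by $\theta$. An element of $Z$ fixes $\mf t'$, so it preserves $\mf t$ and permutes the simple roots within their orbits. As it fixes the orbit sums, it permutes the $v_\alpha$. Thus $Z$ preserves a pinning.

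In the $C_n$ case, the weights of $\mf t'$ on $\mathbb C^{2n+1}$ are the $\pm e_i$ and $0$. So $\s^\theta$ is conjugate to the standard $\mf{sp}(n)$. By Schur's lemma, the inner automorphisms fixing $\mf{sp}(n)$ pointwise are the $u(z)$. Since $\tau$ also fixes it, $Z$ is conjugate to $N$.
\end{proof}

\begin{cor}\label{cor:connected}
If $\Gamma$ is special, then $S^\Gamma$ is connected, and $S^\Gamma=S^\theta$ for each principal $\theta$.
\end{cor}
\begin{proof}
We may assume $\Gamma\neq1$. By \eqref{eq:chain}, $K=(S^\Gamma)_0$ is the identity component of $S^\theta$. None of the fixed algebras in the table has outer automorphisms, so $S^\theta=K\cdot(S^\theta\cap Z)$, with $Z$ as above. If $Z$ preserves a pinning, then $S\cap Z=1$. If $Z=N$, then $S^\theta\cap Z=\{u(\pm1)\}$, which lies in $K=Sp(n)$.
\end{proof}

We return to general $H$, and spell out (A2).

\begin{lemma}\label{lem:A2}
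Suppose that $\phi$ satisfies \textup{(A1)} and that $\dim G>0$. Then \textup{(A2)} holds if and only if each factor is of one of the following kinds.
\begin{enumerate}
\item $\s_i\cong\mf{su}(2)$, and $G_i$ has finite center.
\item $\s_i\cong\mf{su}(3)$, the character $\epsilon\colon G_i\to\Out(\s_i)=\{\pm1\}$ is non-trivial, $\ker\epsilon$ has finite center, and no non-zero quadratic form on $\mf g$ transforms under $G_i$ by $\epsilon$.
\end{enumerate}
For any admissible homomorphism, the image of $G_i$ in $\Aut(\s_i)$ is finite.
\end{lemma}
\begin{proof}
By Shapiro's lemma, (A2) is the conjunction of the same conditions for the $G_i$ acting on the simple groups $S_i$. An invariant inner product on $\mf g$ shows that $H^4(BG_i;\Q)\neq0$. If $\s_i^{G_i}$ has rank at least two, then by \eqref{ss:rational} some $\pi_mS_i\otimes\Q$ with $m\geq5$ contains the trivial representation, and (A2) fails. This leaves $\mf{su}(2)$, and $\mf{su}(3)$ with $\epsilon\neq1$. The action on $\pi_3$ is trivial, and the action on $\pi_5SU(3)$ is by $\epsilon$. Now apply \eqref{eq:cw}, noting that $\mf g^{G_i}$ is the Lie algebra of the center of $G_i$.

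An infinite special group is conjugate to $N$, and $N$ acts on its Lie algebra by $\epsilon$. So it cannot be the image of $G_i$ in case (2).
\end{proof}

\section{Recollections on $p$-toral subgroups}\label{sec:ptoral}

Every $p$-toral subgroup of $G$ is conjugate into a fixed maximal one, $P_p$. This group contains a maximal torus, and $\chi(G/P_p)$ is prime to $p$. Elements of $p$-power order are dense in any $p$-toral group, and elements of prime power order generate a dense subgroup of $G$.

\subsection{Maps out of $p$-toral groups}\label{ss:dzn}
For $P$ $p$-toral and $K$ compact Lie, $B$ induces a bijection from conjugacy classes of homomorphisms $P\to K$ to $[BP,BK]$ \cite{DZ,Not}. If $K$ is connected, then
\[
BC_K(\rho)\pc\to\Map(BP,BK\pc)_{B\rho}
\]
is a weak equivalence for every $\rho\colon P\to K$ \cite[Thm.~3.2]{JMO}.

\subsection{The subgroup decomposition}\label{ss:jmo}
Let $\cR_p(G)$ be the category of orbits $G/P$ for which $P$ is $p$-toral, and $N_G(P)/P$ is finite with no non-trivial normal $p$-subgroup. It contains $G/P_p$ and is equivalent to a finite category. The map
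\[
\operatorname*{hocolim}_{G/P\in\cR_p(G)}EG/P\to BG
\]
is a mod $p$ homology equivalence \cite[Thm.~1.4, Prop.~1.6]{JMO}.

Let $F$ be a contravariant functor from $\cR_p(G)$ to $\Z_{(p)}$-modules, and let $r\in\{1,2\}$. Suppose that for each object $G/P$, the image of $N_G(P)/P$ in $\Aut F(G/P)$ has order not divisible by $p^r$. Then
\begin{equation}\label{eq:vanishing}
{\lim}^jF=0\qquad\text{for }j\geq r.
\end{equation}
To see this, filter $F$ by functors concentrated on a single isomorphism class. The higher limits of these are the groups $\Lambda^j(W;M)$ of \cite[Lemma~5.4]{JMO}, where $W=N_G(P)/P$ and $M=F(G/P)$. They vanish for all $j$ if $p$ divides the order of the kernel of the action, and for $j\geq r$ if $p^r\nmid|W|$ \cite[Props.~5.5, 6.1, 6.2]{JMO}.

The following consequence is known (compare \cite{FM,JMO}).

\begin{lemma}\label{lem:null}
Let $K$ be connected.
\begin{enumerate}
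\item The inclusion of constant maps $K\pc\to\Map(BG,K\pc)$ is a weak equivalence.
\item If $K$ is semisimple, a map $BG\to BK$ which is null on $BP$ for all $P\in\cP(G)$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=BK\pc$. The space of maps $BG\to Y$ which are null on all $p$-toral subgroups is the homotopy limit over $\cR_p(G)$ of the spaces $\Map(EG/P,Y)_0$. By \eqref{ss:dzn} this diagram is equivalent to the constant diagram $Y$. The nerve of $\cR_p(G)$ is connected, and is mod $p$ acyclic by \eqref{eq:vanishing}. So the homotopy limit is $Y$. Taking loops gives (1).

As $Y$ is connected, a map as in (2) lifts to the homotopy fiber $F$ of $BK\to\prod_pBK\pc$. The groups $\pi_jF=\pi_jK\otimes\widehat\Z/\Z$ are rational, and vanish unless $j\geq3$ is odd. Hence $H^j(BG;\pi_jF)=0$ for all $j$, and the lift is null.
\end{proof}

\section{Reduction to the automorphism group}\label{sec:reduction}

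By \cite[Prop.~7.1]{Rez}, $\Hom(G,H)$ is the topological disjoint union of the orbits $H/C_H(\phi)$. By \cite[\S5]{Rez}, there is for any $H$ a map
\begin{equation}\label{eq:unbased}
\coprod_{[\phi]}BC_H(\phi)\simeq\Hom(G,H)\times_HEH\to\Map(BG,BH)
\end{equation}
of fibrations over $BH$, which is $B$ on fibers. So \eqref{eq:unbased} has the same homotopy fibers as $B$.

\begin{prop}\label{prop:cartesian}
The adjoint action induces a homotopy pullback square
\[\xymatrix{
\Hom(G,H)\ar[r]^-B\ar[d]&\Map_*(BG,BH)\ar[d]\\
\Hom(G,\Aut(\s))\ar[r]^-B&\Map_*(BG,B\Aut(\s)).
}\]
\end{prop}
\begin{proof}
Factor the adjoint action through
\[
H'=H/Z(S)\cong\Aut(\s)\times_{\Out(\s)}H/S.
\]
The space $BH'$ is the corresponding homotopy pullback, and $\Hom(G,H')$ is the corresponding pullback over the discrete space $\Hom(G,\Out(\s))$. Since $H/S$ and $\Out(\s)$ are 1-truncated, Rezk's theorem shows that the square for $H'\to\Aut(\s)$ is a homotopy pullback.

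It remains to treat $H\to H'$. The map $\Hom(G,H)\to\Hom(G,H')$ is $H$-equivariant with target a disjoint union of orbits, so it is a fibration. Fix $G\to H'$, and put $E=G\times_{H'}H$, an extension of $G$ by the finite group $Z(S)$. We must compare the space of splittings of $E\to G$ with the space of based sections of $BE\to BG$. If either is non-empty, then $\pi_1E\to\pi_1G$ is onto, so the covering $E_0\to G_0$ is an isomorphism. Then $E=G\times_{\pi_0G}\pi_0E$, and both spaces are equivalent to the set of splittings of $\pi_0E\to\pi_0G$.
\end{proof}

\section{Proof of \eqref{thm:main}: admissibility is necessary}\label{sec:nec}

\begin{lemma}\label{lem:rank}
Let $f\in M=\Map(BG,BH)$, and suppose that $\pi_n(M,f)$ is countable for all $n\geq1$. Then for even $n\geq2$,
\[
\dim\pi_n(M,f)\otimes\Q=\sum_{k\geq0}\dim H^k(BG;\pi_{n+k}BH\otimes\Q).
\]
\end{lemma}
\begin{proof}
Let $M_m$ be the space of maps from $BG$ to the $m$th Postnikov section of $BH$, based at the image of $f$. The component of $M_1$ is aspherical with finite fundamental group. For $m\geq2$ and $j\geq1$, the fiber of $M_m\to M_{m-1}$ has $j$th homotopy group $H^{m-j}(BG;\pi_mBH)$. This is finitely generated, and is finite unless both $m$ and $j$ are even.

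It follows that $\pi_jM_m$ is finitely generated, and is finite for odd $j$. Choose $m_0\geq2$ with $\pi_mBH$ finite for all $m>m_0$. By the long exact sequences, the rank of $\pi_nM_{m_0}$ is the sum in the statement, and $\pi_nM_m\to\pi_nM_{m_0}$ has finite kernel and cokernel for $m\geq m_0$.

Now use the Milnor sequences
\[
1\to{\lim_m}^1\,\pi_{j+1}M_m\to\pi_jM\to\lim_m\pi_jM_m\to1.
\]
For $j=n$ we get $\pi_nM=\lim\pi_nM_m$, since $\lim^1$ vanishes on towers of finite groups. For $j=n-1$ we get that $\lim^1\pi_nM_m$ is countable. A tower of countable groups with countable $\lim^1$ satisfies the Mittag-Leffler condition \cite{Gra}. So the image of $\pi_nM$ in $\pi_nM_{m_0}$ equals the image of some $\pi_nM_m$, and has finite index. The kernel of $\pi_nM\to\pi_nM_{m_0}$ is profinite and countable, hence finite.
\end{proof}

Suppose that $BC\to\Map(BG,BH)_{B\phi}$ is a weak equivalence, where $C=C_H(\phi)$. Then \eqref{lem:rank} applies, and with \eqref{eq:hopf} it gives
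\[
\dim C=\sum_{n\geq1}\sum_{k\geq0}n\dim H^k(BG;\pi_{n+k}H\otimes\Q).
\]
(The terms with $n$ even are zero.) Write $\mf h=\mf z\oplus\s$ with $\mf z$ the center, so that $\dim C=\dim\mf z^G+\dim\s^G$. The term with $(n,k)=(1,0)$ is $\dim\mf z^G$, and in all other terms we may replace $H$ by $S$. Let $\Gamma_i$ be the image of $G_i$ in $\Aut(\s_i)$. With $i$ running over representatives of the $G$-orbits in $I$, we obtain
\[
\sum_i\dim\s_i^{\Gamma_i}=\sum_id(\Gamma_i)+\sum_{0<k<m}(m-k)\dim H^k(BG;\pi_mS\otimes\Q).
\]
By \eqref{prop:dimension}, every $\Gamma_i$ is special and the last sum is zero. Thus $\phi$ is admissible.

\section{Proof of \eqref{thm:main}: admissibility is sufficient}\label{sec:suff}

\subsection{Fixed points and homotopy fixed points}
We begin with a version of Harris's argument which needs no information about torsion.

\begin{lemma}\label{lem:harris}
Let $\theta$ be an automorphism of a compact connected Lie group $M$, and let $K\subseteq M^\theta$ be closed and connected. Suppose that $\theta^\ell$ acts trivially on $\pi_*M\otimes\Q$ for a prime $\ell$, and that $\pi_*K\otimes\Q\to(\pi_*M\otimes\Q)^\theta$ is an isomorphism. Then $\pi_*K\otimes\Z_p\to(\pi_*M\otimes\Z_p)^\theta$ is an isomorphism for all $p\neq\ell$.
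\end{lemma}
\begin{proof}
The quotient $X=M/K$ is a closed orientable manifold and a simple space. Let $r\colon M\to X$ be the projection, and define $q\colon X\to X$ by $q(gK)=r(g\theta(g)^{-1})$. On homotopy groups, $q_*r_*=r_*(1-\theta)$.

The space $V=\pi_*X\otimes\Q$ is the quotient of $\pi_*M\otimes\Q$ by the invariants. Hence $X$ is rationally a product of odd spheres, and $H^*(X;\Q)$ is exterior on $V^*$. So the degree of $q$ is the determinant of $1-\theta$ on $V$. The eigenvalues of $\theta$ on $V$ are primitive $\ell$th roots of unity, so this degree is a power of $\ell$. By Poincar\'e duality, $q$ is injective, hence bijective, on $H^*(X;\mathbb F_p)$. It is therefore bijective on $\pi_*X\otimes\Z_p$.

Tensor all homotopy groups with $\Z_p$. Since $q$ factors through $r$, the map $r_*$ is onto. Thus $\pi_*K$ maps isomorphically to $\ker r_*$, which consists of invariant elements. Conversely, if $y$ is invariant, then $q_*r_*y=0$, so $r_*y=0$.
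\end{proof}

We also use the generalized Sullivan conjecture \cite{Car,Lan}: for a finite $p$-group $P$ and a finite $P$-complex $X$, the map $(X^P)\pc\to(X\pc)^{hP}$ is a weak equivalence. For a finite group of order prime to $p$ acting on a connected $p$-complete loop space, the homotopy groups of the homotopy fixed points are simply the invariants.

\begin{prop}\label{prop:hofix}
Let $\s$ be compact semisimple, let $S=\Aut(\s)_0$, and let $\alpha\colon G\to\Aut(\s)$ be admissible. Then $S^G\to S^{hG}$ is a weak equivalence.
\end{prop}
\begin{proof}
The $G$-space $S$ is a product of spaces coinduced from the $G_i$-spaces $S_i$, so we may assume that $\s$ is simple. The image $\Gamma$ of $\alpha$ is finite by \eqref{lem:A2}, and $K=S^\Gamma$ is connected by \eqref{cor:connected}.

Both $K$ and $S$ are the homotopy pullbacks of their arithmetic squares, and $(-)^{hG}$ preserves homotopy limits. So it is enough to treat the corners. Two of them are rational spaces with homotopy groups $\pi_mS\otimes R$, where $R=\Q$ or $\Q\otimes\widehat\Z$. By (A2) and parity, $H^k(BG;\pi_mS\otimes R)=0$ for $0<k\leq m$. So their homotopy fixed points are connected, with homotopy groups $(\pi_mS\otimes R)^G$. These agree with $\pi_mK\otimes R$ by \eqref{ss:rational}.

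It remains to show that $K\pc\to(S\pc)^{hG}$ is a weak equivalence for each $p$. By \eqref{lem:null}(1), applied to $\ker\alpha$, we may replace $G$ by $\Gamma$. We may then assume $\Gamma\neq1$. If $\Gamma=\Sigma_3$, then its subgroup $\Z/3$ has the same fixed group. The claim follows from the one for $\Z/3$ by taking homotopy fixed points for the quotient $\Z/2$, which acts trivially on $K$, and using \eqref{lem:null}(1) again.

In the remaining cases $A=\Gamma\cap S$ has prime index $\ell$ in $\Gamma$. It is either trivial or a cyclic group of automorphisms $u(z)$. Every element of $\Gamma\smallsetminus A$ is principal.

Suppose $p=\ell$. Write $\Gamma=O\rtimes P$, where $P$ is a Sylow $p$-subgroup and $O\subseteq A$ has order prime to $p$. As $O$ acts trivially on $\pi_*S$, the map $(S\pc)^{hO}\to S\pc$ is a weak equivalence. Hence
\[
(S\pc)^{h\Gamma}\simeq(S\pc)^{hP}\simeq(S^P)\pc.
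\]
Since $P$ contains a principal element, $S^P=K$ by \eqref{cor:connected}.

Suppose $p\neq\ell$. The Sylow $p$-subgroup $P$ of $A$ is normal in $\Gamma$, of index prime to $p$. Put $M=S^P$. Either $P=1$ and $M=S$, or $M=U(2n)\subset PU(2n+1)$. In both cases $A$ acts trivially on $\pi_*M$. For principal $\theta$ we get
\[
\pi_*\bigl((S\pc)^{h\Gamma}\bigr)=\pi_*\bigl((M\pc)^{h(\Gamma/P)}\bigr)=(\pi_*M\otimes\Z_p)^\theta.
\]
This is $\pi_*K\otimes\Z_p$, by \eqref{ss:rational} and \eqref{lem:harris}.
\end{proof}

\subsection{Distinguishing components}

\begin{lemma}\label{lem:conj}
Let $\alpha,\alpha'\colon G\to\Aut(\s)$ be admissible. If $B\alpha$ and $B\alpha'$ are based homotopic, then $\alpha$ and $\alpha'$ are conjugate under $S=\Aut(\s)_0$.
\end{lemma}
\begin{proof}
The two homomorphisms agree in $\Out(\s)$, so they have the same stabilizers $G_i$, and the resulting maps $BG_i\to B\Aut(\s_i)$ are based homotopic. Suppose that for each orbit representative $i$, some $s_i\in S_i$ conjugates the first action of $G_i$ on $\s_i$ to the second. Then the maps $\alpha'(g)s_i\alpha(g)^{-1}$, on the factors $\s_{gi}$, define an element of $S$ conjugating $\alpha$ to $\alpha'$. So we may assume that $\s$ is simple.

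The group $S$ acts transitively on pinnings, and an automorphism preserving a given pinning is determined by its outer class. This settles the case in which both actions preserve pinnings.

Otherwise $\s=\mf{su}(2n+1)$, and we may assume that $\alpha$ lands in $N$, with non-trivial outer character $\epsilon$. Choose $g\in G$ of $2$-power order with $\epsilon(g)=-1$. Then $\alpha(g)$ has order $4$, and so does $\alpha'(g)$ by \eqref{ss:dzn}. Thus $\alpha'$ preserves no pinning, and after conjugation by $S$ it also lands in $N$.

On $\ker\epsilon$ write $\alpha=u\circ\chi$ and $\alpha'=u\circ\chi'$. The two maps $B\ker\epsilon\to BS$ are homotopic. So for $x\in\ker\epsilon$ of prime power order, $u(\chi(x))$ and $u(\chi'(x))$ are conjugate in $PU(2n+1)$. Comparing multiplicities of eigenvalues gives $\chi(x)=\chi'(x)$, whence $\chi=\chi'$. Finally, $\alpha'(g)=u(w^2)\alpha(g)$ for some $w$, and then $u(w)$ conjugates $\alpha$ to $\alpha'$.
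\end{proof}

\begin{proof}[End of the proof of \eqref{thm:main}]
First take $H=\Aut(\s)$, and let $\alpha$ be admissible. Let $G$ act on $S$ through $\alpha$. The space of lifts to $BH$ of the map $BG\to B\Out(\s)$ is $(BS)^{hG}$. The fiber of evaluation $(BS)^{hG}\to BS$ is equivalent to the space of based maps $BG\to BH$ which agree with $B\alpha$ on $\pi_1$. By \eqref{prop:hofix}, $B(S^G)$ maps by a weak equivalence to a component of $(BS)^{hG}$. Pass to fibers over the simply connected space $BS$. We find that the component $S/S^G$ of $\alpha$ in $\Hom(G,H)$ maps by a weak equivalence to the component of $B\alpha$ in $\Map_*(BG,BH)$. By \eqref{lem:conj}, distinct admissible components have distinct images. Hence the restriction of $B$ to the admissible homomorphisms has empty or contractible homotopy fibers.

For general $H$, a homomorphism is admissible exactly when its composite to $\Aut(\s)$ is. So the same conclusion holds by \eqref{prop:cartesian}. It then holds for the restriction of \eqref{eq:unbased} to the admissible conjugacy classes. Together with \S\ref{sec:nec}, this proves the theorem.
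\end{proof}

Corollary \eqref{cor:global} follows at once, since $B$ is a weak equivalence if and only if \eqref{eq:unbased} is.

\section{Proof of \eqref{thm:local}: local homomorphisms}\label{sec:local}

A map $BG\to B\Aut(\s)$ classifies a bundle of Lie algebras over $BG$. To give such a bundle is to give the covering space $EG\times_GI$ formed by its simple ideals, together with a bundle of simple Lie algebras over that covering. The components of the covering are the spaces $BG_i$, for orbit representatives $i$. Thus a based map $f\colon BG\to BH$ yields an action of $G$ on $I$ and maps $f_i\colon BG_i\to B\Aut(\s_i)$, and these determine the composite to $B\Aut(\s)$ up to homotopy.

Similarly, a local homomorphism yields homomorphisms $\rho_{P,i}\colon P\to\Aut(\s_i)$ for $P\in\cP(G_i)$. We say that $f$ \dfn{realizes} the local homomorphism if the actions on $I$ agree and $f_i|BP\simeq B\rho_{P,i}$ for all $i$ and $P$.

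\begin{lemma}\label{lem:maptolocal}
Every based map $f\colon BG\to BH$ realizes some local homomorphism.
\end{lemma}
\begin{proof}
By Rezk's theorem, the composite to $B(H/S)$ is based homotopic to some $B\psi$. Put $\tilde G=G\times_{H/S}H$, so that $f$ gives a section of $B\tilde G\to BG$. For $P\in\cP(G)$ with preimage $\tilde P$, this pulls back to a section $s_P$ of $B\tilde P\to BP$. By \eqref{ss:dzn}, $s_P\simeq B\sigma_P$ for some $\sigma_P\colon P\to\tilde P$ whose composite to $P$ is inner. After conjugating, $\sigma_P$ is a splitting.

Suppose $gPg^{-1}\subseteq Q$, and lift $g$ to $\tilde g\in\tilde G$. Since $s_P$ and $s_Q$ are pulled back from one section, $s_Q\circ Bc_g\simeq Bc_{\tilde g}\circ s_P$ as maps to $B\tilde Q$. So $\sigma_Qc_g=c_{\delta\tilde g}\sigma_P$ for some $\delta\in\tilde Q$. The image $q\in Q$ of $\delta$ centralizes $gPg^{-1}$, so we may replace $\delta$ by $\sigma_Q(q)^{-1}\delta\in S$. The composites $\rho_P\colon P\to\tilde G\to H$ then form a local homomorphism, and $f$ realizes it.
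\end{proof}

\begin{lemma}\label{lem:so3}
For every local homomorphism $(\rho_P)$ from $G$ to $SO(3)$, there is a map $f\colon BG\to BSO(3)$ with $f|BP\simeq B\rho_P$ for all $P\in\cP(G)$.
\end{lemma}
\begin{proof}
Fix $p$, and put $Y=BSO(3)\pc$. The spaces
\[
D(G/P)=\Map(EG/P,Y)_{B\rho_P}\simeq BC_{SO(3)}(\rho_P)\pc
\]
form a diagram on $\cR_p(G)$. For trivial $\rho_P$ the centralizer is $SO(3)$. Otherwise it is $SO(2)$ or, if $p=2$, possibly $O(2)$, $(\Z/2)^2$ or $\Z/2$. In particular the fundamental groups are abelian. The successive obstructions to finding a point in $\operatorname{holim}D$, working up the Postnikov tower of $D$, lie in $\lim^{m+1}\pi_mD$ for $m\geq1$ \cite{Woj}.

For $m\leq2$, the non-zero values of $\pi_mD$ are among $\Z/2$, $(\Z/2)^2$ and $\Z_p$, with the first two occurring only if $p=2$. No finite group of automorphisms of these has order divisible by $p^2$. For $m\geq3$, the value is zero unless $\rho_P$ is trivial. In that case the inclusion of constant maps $Y\to D(G/P)$ is an equivariant weak equivalence, so $N_G(P)/P$ acts trivially. By \eqref{eq:vanishing} all the obstruction groups vanish. By \eqref{ss:jmo} we obtain $f_p\colon BG\to Y$, restricting to $B\rho_P$ on $P=P_p$ and hence on every $p$-toral subgroup.

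We have $BSO(3)_\Q\simeq K(\Q,4)$. By the arithmetic square, the $f_p$ come from a map $f\colon BG\to BSO(3)$ provided that the class they define in $H^4(BG;\Q)\otimes\widehat\Z$ is rational. Its restriction to a maximal torus $T$ is rational, because $f_p|BT$ is the completion of $B\rho_T$ for every $p$. Since $H^4(BG;\Q)\to H^4(BT;\Q)$ is injective, the class is rational.

Finally, let $P$ be $p$-toral. Then $f|BP\simeq B\rho'$ for some $\rho'$, and $B\rho'$ agrees with $B\rho_P$ after $p$-completion. Their restrictions to a finite $p$-subgroup are therefore homotopic, as its classifying space is acyclic away from $p$. So by \eqref{ss:dzn}, the characters of $\rho'$ and $\rho_P$ agree on a dense set. Hence the two are conjugate in $O(3)=SO(3)\times\{\pm1\}$, and so in $SO(3)$.
\end{proof}

\begin{prop}\label{prop:realize}
If all factors of $H$ have rank one, then every local homomorphism $(\psi,\rho)$ from $G$ to $H$ is realized by a map.
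\end{prop}
\begin{proof}
Here $\Aut(\s_i)\cong SO(3)$, and $\Out(\s)$ is the symmetric group on $I$. For each orbit representative $i$, the $\rho_{P,i}$ form a local homomorphism from $G_i$ to $SO(3)$. So \eqref{lem:so3} provides maps $f_i$. These define a lift to $B\Aut(\s)$ of the map $BG\to B\Out(\s)$ given by $\psi$. Together with $B\psi$, we get a map $f'\colon BG\to BH'$, where $H'=H/Z(S)$ as in \eqref{prop:cartesian}.

Let $P=P_2$. Over $BP$, the lift is given by maps $B(P\cap G_j)\to B\Aut(\s_j)$, for $j$ running over representatives of the $P$-orbits in $I$. If $j=gi$, this map is obtained from $f_i$ by conjugating with $g$. By the compatibility condition on $\rho$, it is homotopic to the map given by the action of $\rho_P(P\cap G_j)$ on $\s_j$. Therefore $f'|BP$ is homotopic to the map induced by $\rho_P\colon P\to H\to H'$. In particular it lifts to $BH$.

The obstruction to lifting $f'$ to $BH$ is a class in $H^2(BG;Z(S))$, and we have shown that it vanishes on $BP$. Restriction to $BP$ followed by the transfer \cite{BG} is multiplication by the odd number $\chi(G/P)$. (The transfer is defined fiberwise, so it allows local coefficients.) As $Z(S)$ is a $2$-group, the obstruction is zero. Any lift realizes $(\psi,\rho)$.
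\end{proof}

\subsection{Inner automorphisms of small order}\label{ss:inner}
A non-trivial group of inner automorphisms is never special. We will use two sources of such groups. Let $\beta$ be a root of a factor, with coroot $\beta^\vee\colon U(1)\to S$, and let $\zeta$ be a primitive $m$th root of unity. Then $\beta^\vee(\zeta)$ acts non-trivially on the factor if $m\geq3$, since $\beta(\beta^\vee(\zeta))=\zeta^2$. If the factor has rank at least two, we can choose roots $\beta,\gamma$ with $\langle\gamma,\beta^\vee\rangle=-1$, and then the action is non-trivial for $m=2$ as well.

\begin{proof}[Proof of \eqref{thm:local}]
Assume (L). A homomorphism determines a local homomorphism, so each $G_i$ centralizes $\s_i$. By \eqref{lem:A2}, every homomorphism is admissible.

Let $f\colon BG\to BH$ be a based map. By \eqref{lem:maptolocal} and (L), each $f_i$ is null on all $P\in\cP(G_i)$. It is then trivial on $\pi_1$, so it lifts to $B\Aut(\s_i)_0$, and is null by \eqref{lem:null}(2). The composite $BG\to B\Aut(\s)$ is therefore induced by a homomorphism, one which merely permutes the factors. By \eqref{prop:cartesian}, $f$ is also induced by a homomorphism. Now apply \eqref{cor:global}.

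Conversely, assume that $B$ is a weak equivalence, so that all homomorphisms are admissible. If $\dim G>0$, then \eqref{lem:A2}, applied to the trivial homomorphism, shows that all factors have rank one. If $G$ is finite and not perfect, it has a non-trivial cyclic quotient, and \eqref{ss:inner} gives the same conclusion.

We may thus assume that all factors have rank one. By \eqref{prop:realize}, any local homomorphism is realized by a map, which is based homotopic to $B\phi$ for an admissible $\phi$. The only special subgroup of $\Aut(\mf{su}(2))$ is trivial. So the $f_i$ are null, and the $\rho_{P,i}$ are trivial by \eqref{ss:dzn}. If $\dim G>0$, the $G_i$ have finite center by \eqref{lem:A2}. This is (L).
\end{proof}

\section{Proof of \eqref{thm:equivariant}: the equivariant classifying space}

It is shown in \cite[\S6]{Rez}, for arbitrary compact Lie groups, that the map induced by $\pi^*$ on $G'$-fixed points is equivalent to the map \eqref{eq:unbased} for $(G',H)$. So $\pi^*$ is an equivariant weak equivalence exactly when $B$ is a weak equivalence for $(G',H)$ for all closed subgroups $G'\leq G$. In case (1) this is Rezk's theorem.

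Assume (2). By \eqref{ss:inner} all factors have rank one. Each $G'$ is an elementary abelian $2$-group, so every homomorphism $G'\to H$ has the property that $G'_i$ centralizes $\s_i$, and is admissible. Every map $BG'\to BH$ comes from a homomorphism, by \eqref{ss:dzn}. So \eqref{cor:global} applies.

Conversely, assume that $\pi^*$ is an equivariant weak equivalence and that $S\neq1$. Every homomorphism to $H$ from a finite cyclic subgroup of $G$ is admissible. By \eqref{ss:inner}, $G$ has no element of finite order $m\geq3$. So $G$ is finite of exponent $2$, i.e., an elementary abelian $2$-group. It contains $\Z/2$, so \eqref{ss:inner} also shows that all factors have rank one. Condition (A1) for homomorphisms $\Z/2\to H$ is now the condition on involutions in (2). \qed

\smallskip
In case (2), write $S=SU(2)^n/Z$. A non-trivial element of $Z$ would have a non-central square root in $SU(2)^n$, giving a non-central involution of $S$. So $S\cong SU(2)^n$, as claimed in the introduction.

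\section{Proof of \eqref{thm:general}: more general groups}\label{sec:general}

In this section $H$ is any Lie group. We take classifying spaces to be fat realizations of nerves. For Lie groups this does not change the homotopy type.

\subsection{Non-compact targets}
Let $G$ be a compact Lie group. Both $\Hom(G,H)$ and $\Map_*(BG,BH)$ decompose according to the induced homomorphism $\gamma\colon\pi_0G\to\pi_0H$. Up to weak equivalence, the parts belonging to $\gamma$ are unchanged if we replace $H$ by an open subgroup whose group of components contains the finite image of $\gamma$. So to prove (1), we may assume that $\pi_0H$ is finite.

Let $K$ be a maximal compact subgroup. Every compact subgroup of $H$ is conjugate into $K$, and $H/K$ is $K$-diffeomorphic to a linear representation \cite[XV.3]{Hoc}. Hence $BK\to BH$ is a weak equivalence, and $(H/K)^L$ is contractible for every compact $L\leq H$.

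The conjugacy classes in $\Hom(G,H)$ are open, by the theorem of Montgomery and Zippin; see the proof of \cite[Prop.~7.1]{Rez}. Since $\Hom(G,H)$ is completely metrizable, Baire's theorem shows that they are homeomorphic to the spaces $H/C_H(\phi)$. Therefore the equivariant map
\[
H\times_K\Hom(G,K)\to\Hom(G,H)
\]
is a fibration. Its fiber over $\phi$ is $(H/K)^{\phi(G)}$, which is contractible. Its source fibers over the contractible space $H/K$ with fiber $\Hom(G,K)$. So $\Hom(G,K)\to\Hom(G,H)$ is a weak equivalence, which proves (1).

If $H$ is not 1-truncated, a maximal compact subgroup of $H_0$ has a factor. It then receives an inadmissible homomorphism from $\Z/3$, by \eqref{ss:inner}. If $H$ is 1-truncated, so are all the groups $K$ in (1). This proves (2) for compact Lie groups $G$.

\subsection{Compact Hausdorff sources}
Let $H$ be 1-truncated, and write a compact Hausdorff group $G$ as the cofiltered limit of its Lie quotients $G_\lambda$. Every homomorphism $G\to H$ factors through some $G_\lambda$. As $H$ has no small subgroups, $\Hom(G_\lambda,H)$ is an open subspace of $\Hom(G,H)$. So $\Hom(G,H)$ is the filtered homotopy colimit of the spaces $\Hom(G_\lambda,H)$.

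Let $B_mG$ be the $m$th stage of the skeletal filtration of $BG$. It is compact Hausdorff, and $B_mG=\lim B_mG_\lambda$. Consequently
\[
\operatorname*{hocolim}_\lambda\Map_*(B_mG_\lambda,BH)\to\Map_*(B_mG,BH)
\]
is a weak equivalence. This is the usual continuity property of maps from compact Hausdorff spaces to a space of CW homotopy type (compare \cite[I.5]{MS}). Indeed, we may replace the target by an absolute neighborhood retract. A map from $B_mG\times D^k$, whose restriction to $B_mG\times\partial D^k$ factors through some index $\lambda$, can then be uniformly approximated relative to that subspace by maps factoring through later indices. Close approximations are homotopic to it relative to that subspace.

The space $BG_\lambda$ is obtained from $B_mG_\lambda$ by attaching cells of dimension greater than $m$, and $\pi_kBH=0$ for $k\geq3$. So for $m\geq3$, the restriction $\Map_*(BG_\lambda,BH)\to\Map_*(B_mG_\lambda,BH)$ is a weak equivalence. It follows that the tower of fibrations $\Map_*(B_mG,BH)$ consists of weak equivalences for $m\geq3$. Its limit $\Map_*(BG,BH)$ is thus the filtered homotopy colimit of the spaces $\Map_*(BG_\lambda,BH)$. So $B$ is a filtered homotopy colimit of weak equivalences, and (2) is proved. \qed

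\begin{thebibliography}{JMO92}

\bibitem[BG75]{BG} J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BM07]{BM} C.~Broto and J.~M. M{\o}ller, \emph{Chevalley $p$-local finite groups}, Algebr. Geom. Topol. \textbf{7} (2007), 1809--1919.

\bibitem[CCM17]{CCM} J.~Cantarero, N.~Castellana and L.~Morales, \emph{Vector bundles over classifying spaces of $p$-local finite groups and Benson--Carlson duality}, arXiv:1701.08309.

\bibitem[Car91]{Car} G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. \textbf{103} (1991), 497--525.

\bibitem[DZ87]{DZ} W.~Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology, Barcelona, 1986, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

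\bibitem[FM86]{FM} E.~M. Friedlander and G.~Mislin, \emph{Locally finite approximation of Lie groups, I}, Invent. Math. \textbf{83} (1986), 425--436.

\bibitem[Gra66]{Gra} B.~I. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem[Har61]{Har1} B.~Harris, \emph{On the homotopy groups of the classical groups}, Ann. of Math. \textbf{74} (1961), 407--413.

\bibitem[Har62]{Har2} B.~Harris, \emph{Suspensions and characteristic maps for symmetric spaces}, Ann. of Math. \textbf{76} (1962), 295--305.

\bibitem[Hoc65]{Hoc} G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem[JMO92]{JMO} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I, II}, Ann. of Math. \textbf{135} (1992), 183--226, 227--270.

\bibitem[JO96]{JO} S.~Jackowski and B.~Oliver, \emph{Vector bundles over classifying spaces of compact Lie groups}, Acta Math. \textbf{176} (1996), 109--143.

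\bibitem[Jac05]{Jac} M.~A. Jackson, \emph{A quotient of the set $[BG,BU(n)]$ for a finite group $G$ of small rank}, arXiv:math/0503743.

\bibitem[Kac90]{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[Lan92]{Lan} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem[LMS83]{LMS} R.~K. Lashof, J.~P. May and G.~B. Segal, \emph{Equivariant bundles with abelian structural group}, Contemp. Math. \textbf{19} (1983), 167--176.

\bibitem[MS82]{MS} S.~Marde\v{s}i\'c and J.~Segal, \emph{Shape theory}, North-Holland, 1982.

\bibitem[May90]{May} J.~P. May, \emph{Some remarks on equivariant bundles and classifying spaces}, Ast\'erisque \textbf{191} (1990), 239--253.

\bibitem[Not91]{Not} D.~Notbohm, \emph{Maps between classifying spaces}, Math. Z. \textbf{207} (1991), 153--168.

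\bibitem[Rez18]{Rez} C.~Rezk, \emph{Classifying spaces for $1$-truncated compact Lie groups}, Algebr. Geom. Topol. \textbf{18} (2018), 525--546; arXiv:1608.02999.

\bibitem[SS21]{SS} H.~Sati and U.~Schreiber, \emph{Equivariant principal $\infty$-bundles}, arXiv:2112.13654.

\bibitem[Sie56]{Sie} J.~de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. \textbf{31} (1956), 41--89.

\bibitem[Woj87]{Woj} Z.~Wojtkowiak, \emph{On maps from $\operatorname{holim}F$ to $Z$}, Algebraic topology, Barcelona, 1986, Lecture Notes in Math. 1298, Springer, 1987, 227--236.

\bibitem[Zab87]{Zab} A.~Zabrodsky, \emph{On phantom maps and a theorem of H.~Miller}, Israel J. Math. \textbf{58} (1987), 129--143.

\end{thebibliography}
\end{document}
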